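\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{known}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\title{\textbf{High moments of the gaps between tuples of reduced residues}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aryan bounded each fixed moment of the gaps between $s$-tuples of reduced residues. We give a bound that is uniform in the tuple and in the exponent, and we find the sharp range of exponents in which the Poisson prediction holds uniformly. We also show that the exponential moment is unbounded, and that the best constant in Aryan's theorem is determined, up to logarithms, by Jacobsthal's function.
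\end{abstract}

\section*{Introduction}

Cram\'er's model predicts that the normalized gaps between primes follow the exponential law. Even their second moment is out of reach, and in 1940 Erd\H{o}s \cite{Er} proposed to study the integers $a_1<a_2<\cdots$ coprime to $q$ instead. With $P=\phi(q)/q$, he conjectured the case $\lambda=2$ of
\[
\sum_{i=1}^{\phi(q)}(a_{i+1}-a_i)^\lambda\ll_\lambda\phi(q)P^{-\lambda}.
\]
Hooley \cite{Ho1} obtained this for $\lambda<2$, and Montgomery and Vaughan \cite{MV} for every fixed $\lambda$.

Aryan extended their theorem to tuples. Let $\D$ be a finite non-empty set of integers which occupies $\nu_p$ classes modulo $p$. It is \emph{admissible} if $\nu_p<p$ for all $p$. For square-free $q$ put
\[
\A(q)=\{a:\ (a+b,q)=1\text{ for all }b\in\D\},\qquad
\rho=\rho(q)=\prod_{p\mid q}\Big(1-\frac{\nu_p}{p}\Big).
\]
Let $g_1,g_2,\dots$ be the $\phi_\D(q)=q\rho$ gaps between consecutive elements of $\A(q)$ in one period, and let $V^\D_\lambda(q)=\sum_i g_i^\lambda$.

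\begin{known}[Aryan \cite{Ar1}]
For fixed $\lambda$ and a fixed admissible set $\D$ with $s$ elements,
$V^\D_\lambda(q)\ll_{\D,\lambda}\phi_\D(q)P^{-s\lambda}$.
\end{known}

Here $P^s\asymp_\D\rho$. The estimates for central moments behind this theorem were sharpened in \cite{Ar2}, again for fixed order. An exponential variable with mean $1/\rho$ has $\lambda$-th moment $\Gamma(\lambda+1)\rho^{-\lambda}$. So one would like to replace the unspecified constant by $\Gamma(\lambda+1)$, or at least by $(C\lambda)^\lambda$. In this paper we study how far this is possible.

Let $\beta_s$ be the sifting limit of the Diamond--Halberstam--Richert sieve in dimension $s$ \cite{DH}. Thus $\beta_1=2$, $\beta_2<4.27$ and $\beta_3<6.65$.

\begin{theorem}\label{T1}
Let $\beta>\beta_s$. There is $C=C(s,\beta)$ such that, for all square-free $q$, all admissible $\D$ with at most $s$ elements and all $\lambda\ge1$,
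\[
V^\D_\lambda(q)\le\phi_\D(q)\Big(\frac{C\lambda}{\rho}+C\lambda^\beta\Big)^\lambda,
\qquad
\sum_i\exp\big((\rho g_i)^{1/\beta}\big)\le C\phi_\D(q).
\]
For $\lambda\le\rho^{-1/(\beta-1)}$ the first bound is optimal apart from the value of $C$, since then $V^\D_\lambda(q)\ge\phi_\D(q)(\lambda/(C\rho))^\lambda$.
\end{theorem}

As $\rho\gg_sP^s$, this contains Aryan's theorem with a constant that depends on $\D$ only through $s$. In a shorter range we have an asymptotic formula. Put
\[
L=\exp\sqrt{\log(1/\rho)\log\log(1/\rho)}.
\]

\begin{theorem}\label{T2}
Fix $s$ and $0<\epsilon<1$. As $\rho\to0$,
\[
V^\D_\lambda(q)=(1+o(1))\,\Gamma(\lambda+1)\,\phi_\D(q)\rho^{-\lambda},
\]
uniformly in $q$, in admissible $\D$ with at most $s$ elements, and in $1\le\lambda\le L^{\sqrt2-\epsilon}$. The constant $\sqrt2$ cannot be increased. If $\D=\{0\}$, $q=\prod_{p\le x}p$ and $\lambda=L^{\sqrt2+\epsilon}$, then $V^\D_\lambda(q)/(\Gamma(\lambda+1)\phi_\D(q)\rho^{-\lambda})\to\infty$ as $x\to\infty$.
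\end{theorem}

For $s=1$ and fixed $\lambda$, the formula follows from \cite{MV} and Hooley's exponential law for the gaps \cite{Ho2}. Granville and Kurlberg \cite{GK} extended that law to other sets. The closest earlier work on growing parameters is due to Jha \cite{Jha}. Under a uniform Hardy--Littlewood conjecture, he showed that the exponential law for prime gaps of size $t\log x$ holds for $t\le L^{1/\sqrt7}$ and fails at $t=L^{\sqrt2+o(1)}$, where $\rho=1/\log x$. So the scale $L$ and the obstruction at $\sqrt2$ appear in his paper. The new point is that, for reduced residues, the formula holds all the way up to the obstruction. We do not prove that $\sqrt2$ is sharp for each individual $\D$ with two or more elements.

We turn to unrestricted $\lambda$. The best constant in the bound $V^\D_\lambda(q)\ll\phi_\D(q)\rho^{-\lambda}$ is $M_\D(\lambda)^\lambda$, where
\[
M_\D(\lambda)=\sup_q\ \rho(q)\big(V^\D_\lambda(q)/\phi_\D(q)\big)^{1/\lambda}.
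\]
The exponential law suggests that $M_\D(\lambda)\ll\lambda$. This is false for every $\D$.

\begin{theorem}\label{T3}
If $\D$ is admissible with $s$ elements and $\lambda$ is large, then
\[
M_\D(\lambda)\gg_\D\frac{\lambda(\log\lambda)^s}{(\log\log\lambda)^{2s}}.
\]
In particular there is no $c>0$ with $\sum_i\exp(c\rho g_i)\ll_\D\phi_\D(q)$ for all $q$.
\end{theorem}

Let $J_\D(k)$ be the largest gap in $\A(q)$ over all $q$ with at most $k$ prime factors. For $\D=\{0\}$ this is Jacobsthal's function. Our last theorem shows that a bound for this single largest gap controls the moments for all moduli, and conversely.

\begin{theorem}\label{T4}
There is $C=C(s)$ such that, for all admissible $\D$ with at most $s$ elements and all $\lambda\ge C$,
\[
\frac{J_\D(\lambda/\log\lambda)}{(\log\lambda)^s}\ll_s M_\D(\lambda)\ll_s J_\D(C\lambda\log^2\lambda).
\]
Hence $M_\D(\lambda)\le\lambda^{a+o(1)}$ if and only if $J_\D(k)\le k^{a+o(1)}$.
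\end{theorem}

For $\D=\{0\}$, Iwaniec's bound $J(k)\ll k^2\log^2k$ \cite{Iw} gives $M(\lambda)\ll\lambda^2\log^6\lambda$. The bound $J(k)\ll k^2/(\log\log3k)^2$ in the preprint \cite{OA} would replace $6$ by $4$. We do not determine the least admissible exponent $a$, which lies between $1$ and $\beta_s$. Any $a<2$ would imply the prime tuples conjecture for $\D$, since $\A(\prod_{p\le z}p)$ would then meet $(z,z^2/2]$ for all large $z$. We expect the following, which by Theorem \ref{T4} is equivalent to $J_\D(k)\ll k(\log k)^{O(1)}$.

\begin{conjecture}
For every admissible $\D$ we have $M_\D(\lambda)\ll\lambda(\log\lambda)^{O(1)}$ as $\lambda\to\infty$.
\end{conjecture}

Our proofs use no exponential sums. We keep the separation of small and large primes from \cite{MV,Ar1}. As in Banks, Ford and Tao \cite{BFT} and in \cite{Jha}, we treat the sieve as a martingale. The main new steps are Lemma \ref{moment}, which reaches the constant $\sqrt2$, and Lemma \ref{subcover}, which shows that few of the sets in a random covering do almost all the work.

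\section{Some sieve estimates}

This section collects estimates that involve no randomness. They are useful when the primes dividing the modulus are small compared with the length of the interval.

Throughout, $\D$ has at most $s$ elements and all moduli are square-free. In the lemmas we need $\nu_p<p$ only for primes dividing the modulus. Constants, including $c,C>0$, may depend on $s$ and on the fixed parameters $\beta,\epsilon,\kappa$. They depend on $\D$ only in Section \ref{S5}. Intervals are half-open, and an integer is $z$-smooth if its prime factors are at most $z$. By Mertens' theorem,
\begin{equation}\label{mertens}
\rho(d)\gg(\log z)^{-s}\qquad\text{if $d$ is $z$-smooth and $z\ge2$.}
\end{equation}

The first lemma is the lower bound sieve \cite[Theorem 9.1]{DH}. It is applied with level $h^{1-\delta}$, for a small $\delta>0$, and with remainders at most $s^{\omega(e)}$ for the modulus $e$.

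\begin{lemma}\label{lower}
Let $\beta>\beta_s$ and let $h$ be large. If $d$ is $h^{1/\beta}$-smooth, then every interval of length $h$ contains $\gg h\rho(d)$ elements of $\A(d)$.
\end{lemma}

We also need the following form of the fundamental lemma.

\begin{lemma}\label{fund}
Let $d$ be $z$-smooth, let $0<\alpha<1$, and let $I$ be an interval of length $x\ge1$. Then
\[
\big||I\cap\A(d)|-x\rho(d)\big|\le2z^\alpha x^{1-\alpha}\prod_{p\mid d}(1+\nu_pp^{\alpha-1}).
\]
\end{lemma}

\begin{proof}
The left side is at most $2x$, so we may assume that $x\ge z$. Let $\chi_p$ be the indicator of the $\nu_p$ classes removed by $p$. Put $\chi_e=\prod_{p\mid e}\chi_p$ and $\nu(e)=\prod_{p\mid e}\nu_p$, and let $p(e)$ be the least prime factor of $e$. Build each divisor of $d$ from its primes in decreasing order, and stop when the product first exceeds $x/z$. This gives
\[
\prod_{p\mid d}(1-\chi_p)=\sum_{\substack{e\mid d\\e\le x/z}}\mu(e)\chi_e+\sum_{\substack{e\mid d\\ e/p(e)\le x/z<e}}\mu(e)\chi_e\prod_{\substack{p\mid d\\p<p(e)}}(1-\chi_p).
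\]
The same identity holds with $\nu_p/p$ in place of $\chi_p$. Sum the first identity over $I$ and subtract $x$ times the second. A term of the first sum contributes at most $\nu(e)$ in absolute value. In the second sum $x/z<e\le x$, and a term contributes the difference of two numbers in $[0,2\nu(e)x/e]$. In both cases the contribution is at most $2z^\alpha\nu(e)(x/e)^{1-\alpha}$. Now sum over $e\mid d$.
\end{proof}

The next lemma provides intervals with too few reduced residues. The phenomenon is due to Maier \cite{Ma}, and estimates of this strength are in \cite{FGHM,GS}. We include a proof of the version we need, using a Mellin transform as in \cite{GS}.

\begin{lemma}\label{maier}
Let $\D=\{0\}$ and fix $0<\kappa\le1/100$. Let $h$ be a large integer and suppose that $\log z\sim(\frac12\log h\log\log h)^{1/2}$. Then there are a $z$-smooth $d$ and $h$ consecutive integers of which at most $h\rho(d)(1-\frac12z^{-1-21\kappa})$ are coprime to $d$.
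\end{lemma}

\begin{proof}
Write $h=z^u$, so that $u\log u\sim\log z$, and put $U=(1+10\kappa)u$. Let $d$ be the product of the primes in $(z^{1-\kappa},z]$. Set $\Sigma(\gamma)=\sum_{p\mid d}p^{\gamma-1}$ and define $\alpha$ by $\Sigma(\alpha)=U$. Since $\Sigma(0)\asymp1$,
\begin{equation}\label{alpha}
(1+o(1))\log u\le\alpha\log z\le(1+o(1))\frac{\log u}{1-\kappa}.
\end{equation}
In particular $\alpha\asymp1/u$. Let $\Delta(x)=|(0,x]\cap\A(d)|-x\rho(d)$ and $\Delta^-=\max(0,-\Delta)$. As $\Delta$ is bounded, for $\Re\xi>0$ we have
\[
\widehat\Delta(\xi):=\int_1^\infty\Delta(x)x^{-\xi-1}dx=\frac{\zeta(\xi)}{\xi}\prod_{p\mid d}(1-p^{-\xi})-\frac{\rho(d)}{\xi-1}.
\]
Thus $\widehat\Delta(1-\alpha)\ll1/\alpha$. At $\xi=1-\alpha+i\pi/\log z$ we have $|\zeta(\xi)|\gg1$, and $-\Re p^{-\xi}\ge(1-5\kappa^2)p^{\alpha-1}$ for $p\mid d$. Since $|\Delta|=\Delta+2\Delta^-$, it follows that
\begin{equation}\label{neg}
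\int_1^\infty\Delta^-(x)x^{\alpha-2}dx\ge\frac{|\widehat\Delta(\xi)|-|\widehat\Delta(1-\alpha)|}{2}\ge e^{(1-5\kappa^2-o(1))U}.
\end{equation}

Put $X_\pm=z^{(1\pm8\kappa)U}$ and $\gamma_\pm=\alpha\pm\kappa/\log z$. Lemma \ref{fund} gives $|\Delta(x)|\le2z^{\gamma}x^{1-\gamma}e^{\Sigma(\gamma)}$ for $\gamma=\gamma_\pm$. Also $\Sigma(\gamma_+)\le e^\kappa U$ and $\Sigma(\gamma_-)\le e^{-\kappa(1-\kappa)}U$. Hence the ranges $x>X_+$ and $x<X_-$ contribute to the integral in \eqref{neg} at most
\[
e^{(e^\kappa-\kappa(1+8\kappa)+o(1))U}+e^{(e^{-\kappa(1-\kappa)}+\kappa(1-8\kappa)+o(1))U}\le e^{(1-6\kappa^2)U}.
\]
So the range $[X_-,X_+]$ contributes at least $1$. By \eqref{alpha}, some $x$ in this range satisfies
\[
\Delta^-(x)/x\ge\alpha X_+^{-\alpha}\ge z^{-1-21\kappa}.
\]
Now $x\ge X_-\ge h^{1+\kappa}\ge hz^3$. Among $\lfloor x/h\rfloor$ disjoint blocks of length $h$ in $(0,x]$, one therefore contains at most $h\rho(d)(1-z^{-1-21\kappa})/(1-z^{-3})$ integers coprime to $d$. This proves the lemma.
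\end{proof}

\section{Some probabilistic estimates}

In this section we treat the larger primes. For $x\ge0$ let
\[
E(x)=\frac1q\sum_i\max(g_i-x,0).
\]
This function is decreasing, and $1-\rho x\le E(x)\le1$. Working with one gap at a time, we find that for $\lambda>1$
\begin{equation}\label{VE}
V^\D_\lambda(q)=q\lambda(\lambda-1)\int_0^\infty E(x)x^{\lambda-2}dx,\qquad V^\D_\lambda(q)\ge qx^{\lambda-1}E(x).
\end{equation}
Since $V^\D_1(q)=q$, the case $\lambda=1$ of our theorems is trivial.

Let $n$ be uniformly distributed modulo $q$. Its residues modulo the primes $p\mid q$ are independent. For an integer $h$, the number $E(h)$ is the probability that $n+1,\dots,n+h$ all lie outside $\A(q)$. We first deal with the primes above $h^4$. The argument adapts the proof of Janson's inequality by Boppana and Spencer \cite{BS}. It uses Harris' inequality \cite{Ha}, which says that increasing events in independent trials are positively correlated.

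\begin{lemma}\label{large}
There is $\theta_0=\theta_0(s)>0$ with the following property. Let $h$ be large and $S\subseteq\{1,\dots,h\}$. Suppose that $r$ has no prime factor up to $h^4$, and put $\theta=\rho(r)$. Let $f(S)$ be the probability that $n+S$ is disjoint from $\A(r)$, for uniform $n$ modulo $r$. Then $f(S)\ll e^{-c\theta|S|}$. If $\theta\le\theta_0$, then $f(S)\gg e^{-2\theta|S|}$, and more precisely
\begin{equation}\label{fS}
\log f(S)=-\theta|S|\big(1+O(\theta^{1/(2s)})\big)+O(h^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{fS}. Indeed, if $\theta>\theta_0$ we can adjoin primes to $r$ until $\theta_0/2\le\theta\le\theta_0$, and this can only increase $f(S)$.

For $p\mid r$ and $a$ modulo $p$, let $X_{p,a}$ be the set of $m\in\{1,\dots,h\}$ with $a+m\notin\A(p)$. It has at most $s$ elements. For given $p$, each $m$ lies in $\nu_p$ of these sets, and the number $N_p$ of non-empty ones is at most $sh$. Select each non-empty $X_{p,a}$ independently, with probability
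\[
\pi_p=\frac1{p-N_p+1}=\frac1p+O\Big(\frac h{p^2}\Big).
\]
Let $F(S)$ be the probability that the selected sets cover $S$. A given point is uncovered with probability
\[
\theta_1=\prod_{p\mid r}(1-\pi_p)^{\nu_p}=\theta(1+O(h^{-3})).
\]

Let $G$ be the event that no prime has two selected sets. Then $\Prob(G)=1-O(h^{-2})$. Conditionally on $G$, the primes are independent and each non-empty $X_{p,a}$ is selected with probability exactly $1/p$. So $f(S)$ is the probability of covering $S$ given $G$. By Harris' inequality, the probability that $S$ is covered and $G$ fails is at most
\[
\sum_p\sum_{a\ne a'}\pi_p^2F\big(S\setminus(X_{p,a}\cup X_{p,a'})\big)\le\sum_pN_p^2\pi_p^2(1-\theta_1)^{-2s}F(S)\ll h^{-2}F(S).
\]
Thus $f(S)=(1+O(h^{-2}))F(S)$.

For $m\notin S$, let $F_m(S)$ be the probability that $S$ is covered by the selected sets that avoid $m$. Then
\[
F(S\cup\{m\})=F(S)-\theta_1F_m(S),\qquad F_m(S)\le F(S).
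\]
A non-empty proper subset of $\mathbb Z/p\mathbb Z$ is not invariant under a non-zero shift. So if $m'\ne m$, then for each $p$ some $X_{p,a}$ contains $m'$ and avoids $m$. Hence the selected sets avoiding $m$ miss $m'$ with probability at most $\prod_p(1-\pi_p)\le\eta$, where $\eta=\theta_1^{1/s}$.

Now condition on the selected sets that contain $m$. If there are $j$ of them, they cover a subset $T$ of $S$ with $|T|\le sj$. Harris' inequality gives $F_m(S\setminus T)\le(1-\eta)^{-sj}F_m(S)$. Averaging, we obtain
\[
F(S)\le F_m(S)\prod_p\big(1+O(\eta\pi_p)\big)^{\nu_p}\le F_m(S)\exp\big(O(\eta\log(1/\theta_1))\big).
\]
Therefore $F(S\cup\{m\})/F(S)=1-\theta_1(1+O(\theta^{1/(2s)}))$. Adding the points of $S$ one at a time gives \eqref{fS}.
\end{proof}

For the primes of intermediate size we use a standard martingale bound.

\begin{lemma}\label{conc}
Let $X_1,\dots,X_r$ be independent random subsets of a finite set $S$, with $|X_i|\le b_i$ and $\Prob(m\in X_i)\le\delta_i$ for all $m$. Put $Z=|S\setminus\bigcup X_i|$. If $\tau\ge0$ and $\tau b_i\le1$ for all $i$, then
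\[
\E e^{-\tau(Z-\E Z)}\le\exp\Big(\tau^2|S|\sum_ib_i\delta_i\Big).
\]
\end{lemma}

\begin{proof}
Reveal the sets in order, and condition on $X_1,\dots,X_{i-1}$. Revealing $X_i$ changes the conditional mean of $Z$ by $\E Y-Y$, where $Y=\sum_{m\in X_i}w_m$ and
\[
w_m=\prod_{j<i}1_{m\notin X_j}\prod_{j>i}\Prob(m\notin X_j)\in[0,1].
\]
We have $0\le Y\le b_i$ and $\E Y^2\le b_i\delta_i|S|$. Apply the inequality $e^x\le1+x+x^2$, valid for $|x|\le1$, at each step.
\end{proof}

We now fix notation for the rest of the paper. Given a large integer $h$, put $y=h^4$, $t=\rho h$ and $H=(\log h)^{2s+1}$. Let $q_v$ be the product of the primes $p\le v$ dividing $q$, and set
\[
S_v=\{1\le m\le h:\ n+m\in\A(q_v)\},\qquad W_v=\frac{|S_v|}{h\rho(q_v)}.
\]
Then $\E W_v=1$. With $r=q/q_y$ in Lemma \ref{large}, we have
\begin{equation}\label{Ef}
E(h)=\E f(S_y),\qquad\theta|S_y|=tW_y,\qquad\rho\le\theta\ll\rho(\log h)^s.
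\end{equation}

\begin{lemma}\label{medium}
If $2\le w\le h$ and $0\le\tau\le w/H$, then $\E e^{-\tau W_y}\le e^{\tau^2H/w}\,\E e^{-\tau W_w}$.
\end{lemma}

\begin{proof}
Condition on $n$ modulo $q_w$. The conditional mean of $W_y$ is $W_w$. Apply Lemma \ref{conc} to the subsets of $S_w$ removed by the primes $p\mid q$ in $(w,y]$. Take $b_p=s(h/p+1)\le2sh/w$ and $\delta_p=s/p$, with $\tau/(h\rho(q_y))$ in place of $\tau$. By \eqref{mertens} the hypothesis of that lemma holds, and the exponent is at most
\[
\frac{s^2\tau^2}{\rho(q_y)^2}\sum_{w<p\le y}\Big(\frac1{p^2}+\frac1{hp}\Big)\le\frac{\tau^2H}{w}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

Combining the estimates for the three ranges of primes gives a tail bound for every $q$.

\begin{lemma}\label{tail}
Let $\beta>\beta_s$. For all $x\ge0$ we have $E(x)\ll e^{-c\rho x}+e^{-cx^{1/\beta}}$.
\end{lemma}

\begin{proof}
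We may assume that $x=h$ is a large integer. Choose $\beta'\in(\beta_s,\beta)$ and put $w=h^{1/\beta'}$. By Lemma \ref{lower} we always have $W_w\ge c_1$, for some $c_1\in(0,1)$. By Lemma \ref{large} and \eqref{Ef}, $E(h)\ll\E e^{-c_2tW_y}$ for some $c_2>0$. Take $\tau=\min(c_2t,c_1w/(2H))$. Lemma \ref{medium} gives
\[
E(h)\ll\E e^{-\tau W_y}\le e^{\tau^2H/w-c_1\tau}\le e^{-c_1\tau/2}.
\]
Since $w/H\ge h^{1/\beta}$, the lemma follows.
\end{proof}

Inserting this in \eqref{VE}, we find that
\begin{align*}
\frac{V^\D_\lambda(q)}{\phi_\D(q)}&\ll c^{1-\lambda}\Gamma(\lambda+1)\rho^{-\lambda}+\frac\lambda\rho\,c^{-\beta(\lambda-1)}\Gamma\big(\beta(\lambda-1)+1\big)\\
&\le C^\lambda\big(\lambda^\lambda\rho^{-\lambda}+\rho^{-1}\lambda^{\beta(\lambda-1)}\big).
\end{align*}
As $\rho^{-1}\lambda^{\beta(\lambda-1)}\le\max(\rho^{-1},\lambda^\beta)^\lambda$, the first bound of the theorem follows.

Apply this bound with some $\beta'\in(\beta_s,\beta)$, and use H\"older's inequality for exponents below $1$. For every integer $j\ge1$, the average of $(\rho g_i)^{j/\beta}$ is then at most $C^jj^{j\beta'/\beta}$. Dividing by $j!$ and summing gives the second bound.

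Finally let $\lambda\le\rho^{-1/(\beta-1)}$. If $\rho\gg1$, then $\lambda$ is bounded, and the inequality $V^\D_\lambda(q)\ge\phi_\D(q)\rho^{-\lambda}$ suffices. If $\rho$ is small, take $h=\lceil\lambda/\rho\rceil\le2\rho^{-2}$. Then $\theta\le\theta_0$ by \eqref{Ef}. Lemma \ref{large} and Jensen's inequality give $E(h)\gg e^{-2t}\gg e^{-2\lambda}$. The lower bound now follows from the inequality in \eqref{VE}. \qed

\section{Proof of Theorem \ref{T2}}

Here we need $W_w$ to be very close to $1$. We obtain this by taking $L^k$ norms in Buchstab's identity. We use Rio's inequality \cite[Proposition 2.1]{Rio}: if $k\ge2$ and $\E(Y\mid X)=0$, then
\begin{equation}\label{rio}
\|X+Y\|_k^2\le\|X\|_k^2+(k-1)\|Y\|_k^2.
\end{equation}

\begin{lemma}\label{moment}
Put $\ell=\sqrt{\log h\log\log h}$ and $w=e^{4\ell}$. As $h\to\infty$, uniformly in $q$, $\D$ and $k\ge1$,
\[
\|W_w-1\|_k\le k\,e^{-(\sqrt2-o(1))\ell}.
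\]
\end{lemma}

\begin{proof}
We shall show that
\begin{equation}\label{goal}
\|W_w-1\|_k\le\exp\Big(-\frac{\ell^2}{2\log k}+o(\ell)\Big)\qquad(e^{\ell/3}\le k\le e^{3\ell/2}).
\end{equation}
This gives the lemma in the same range, because $\log k+\ell^2/(2\log k)\ge\sqrt2\,\ell$. For smaller $k$, use \eqref{goal} at $e^{\ell/3}$ and the monotonicity of norms. For larger $k$, use $W_w\ll(\log h)^s$.

Put $z=ke^{\sqrt\ell}$, which is at most $w$, and define $\alpha$ by $z^\alpha=\sqrt{\log h}/\log\log h$. Then
\[
\alpha\log h=\frac{\ell^2}{2\log k}+o(\ell),\qquad w^\alpha\le(\log h)^6,\qquad\sum_{p\le z}p^{\alpha-1}\ll\sqrt{\log h}=o(\ell).
\]
For an interval $I$ of length $x\ge1$ and uniform $n$ modulo $d$, consider
\[
Z(d,I)=\frac{|(n+I)\cap\A(d)|}{\rho(d)}-x.
\]
There is $B_0=e^{o(\ell)}$ such that $|Z(d,I)|\le B_0x^{1-\alpha}$ in each of two cases. The first is that $d$ is $z$-smooth, and there we use Lemma \ref{fund} and \eqref{mertens}. The second is that $d$ is $w$-smooth and $x\le w$, and there we use $|Z(d,I)|\le2x/\rho(d)\le2w^\alpha x^{1-\alpha}/\rho(d)$.

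For $v\le w$, let $B(v)$ be the least number $B\ge B_0$ such that $\|Z(d,I)\|_k\le Bx^{1-\alpha}$ for all $v$-smooth $d$, all $I$ of length $x\ge1$, and \emph{all} sets $\D$ with at most $s$ elements and $\rho(d)>0$. Thus $B(z)=B_0$.

Let $z<p\le w$ be prime and write $B=B(p-1)$ and $\delta=\nu_p/p$. Let $d$ be $(p-1)$-smooth and $x>w$. For $a$ modulo $p$ put
\[
Z_a=\frac{|\{m\in I:\ m\equiv a\ (\mathrm{mod}\ p),\ n+m\in\A(d)\}|}{\rho(d)}-\frac xp.
\]
Write $m=a+pm'$ and multiply by the inverse $\bar p$ of $p$ modulo $d$. This shows that $Z_a$ has the law of $Z(d,I')$ for the set $\bar p\D$ and an interval $I'$ of length $x/p\ge1$. Hence $\|Z_a\|_k\le B(x/p)^{1-\alpha}$. Now
\[
Z(dp,I)=Z(d,I)+Y,\qquad Y=\frac1{1-\delta}\Big(\delta Z(d,I)-\sum_{a\in-n-\D}Z_a\Big),
\]
where the sum runs over $\nu_p$ classes modulo $p$. These classes are independent of $n$ modulo $d$, and $\sum_{a\bmod p}Z_a=Z(d,I)$. So $Y$ has mean zero given $n$ modulo $d$, and $\|Y\|_k\le4sBp^{\alpha-1}x^{1-\alpha}$. By \eqref{rio},
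\[
B(p)^2\le B(p-1)^2\big(1+16s^2kp^{2\alpha-2}\big).
\]
Since $k\sum_{z<p\le w}p^{2\alpha-2}\ll kw^{2\alpha}/z=o(1)$, we conclude that $B(w)\le2B_0$. Thus $\|W_w-1\|_k\le2B_0h^{-\alpha}$, which is \eqref{goal}.
\end{proof}

Let $\rho\to0$, and suppose that $t=\rho h=\rho^{o(1)}$. Then $\ell\sim\log L$. By \eqref{mertens} and \eqref{Ef} we have $tW_y\theta^{1/(2s)}=o(1)$, so \eqref{fS} gives
\begin{equation}\label{laplace}
E(h)=(1+o(1))\,\E e^{-tW_y}.
\end{equation}

\medskip\noindent\textit{The asymptotic formula.}
Put $T=L^{\sqrt2-\epsilon/2}$ and let $1/\log(1/\rho)\le t\le2T$. By Jensen's inequality, $\E e^{-t(W_y-1)}\ge1$. In the other direction, Lemmas \ref{medium} and \ref{moment} give
\[
\E e^{-t(W_y-1)}\le e^{t^2H/w}\Big(1+\sum_{k\ge1}\frac{k^k}{k!}\big(te^{-(\sqrt2-o(1))\ell}\big)^k\Big)=1+o(1).
\]
Hence $E(h)\sim e^{-t}$. Using the monotonicity of $E$, and $1-\rho x\le E(x)\le1$ for small $\rho x$, we obtain
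\[
E(x/\rho)=(1+o(1))e^{-x}\qquad\text{uniformly for }0\le x\le T.
\]
By \eqref{VE},
\[
\frac{V^\D_\lambda(q)}{\phi_\D(q)\rho^{-\lambda}}=\lambda(\lambda-1)\int_0^\infty E(x/\rho)x^{\lambda-2}dx.
\]
With $e^{-x}$ in place of $E(x/\rho)$, the right side equals $\Gamma(\lambda+1)$. Let $\lambda\le TL^{-\epsilon/2}$. For $x>T$, both $e^{-x}$ and $E(x/\rho)$ are $O(x^{-4\lambda})$, by Lemma \ref{tail} and the fact that $\lambda=\rho^{-o(1)}$. So the range $x>T$ contributes $O(\lambda T^{-3\lambda})=o(1)$ to either expression, and the formula follows.

\medskip\noindent\textit{Sharpness.}
Let $\D=\{0\}$, let $q$ be the product of an initial segment of the primes, and let $\lambda=L^{\sqrt2+\epsilon}$. Put $h=\lceil\lambda/\rho\rceil$, $z=L^{1/\sqrt2}$ and $\kappa=\epsilon/100$. The integer $d$ of Lemma \ref{maier} divides $q_y$, and $d\le4^z$. Conditionally on a suitable class of $n$ modulo $d$, the mean of $W_y$ is at most $1-\frac12z^{-1-21\kappa}$. Since $\lambda=z^{2+\sqrt2\epsilon}$, Jensen's inequality and \eqref{laplace} give
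\[
E(h)\gg4^{-z}\exp\big(-\lambda+\tfrac12z^{1+\epsilon}\big).
\]
By \eqref{VE} and Stirling's formula,
\[
\frac{V^\D_\lambda(q)}{\Gamma(\lambda+1)\phi_\D(q)\rho^{-\lambda}}\gg\lambda^{-3/2}e^\lambda E(h)\to\infty.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

We use the Erd\H{o}s--Rankin construction \cite{Ra} for the small primes, and leave the remaining points to the large primes at random. We may assume that the elements of $\D$ are non-negative. Put
\[
h=\Big\lfloor\frac{\lambda(\log\lambda)^{2s}}{(\log\log\lambda)^{2s}}\Big\rfloor,\qquad w=(\log h)^{2s+1},\qquad\log v=\frac{\log h}{(4s+2)\log\log h}.
\]
Let $q$ be the product of all primes up to $h^B$, where $B=B(s)$ is so large that $\theta\le\theta_0$. Then $\rho\gg(\log\lambda)^{-s}$.

Take $n\equiv0$ modulo every prime in $[2,w]\cup(v,\lambda]$, and suppose that $m\le h$ survives these primes. Since $2h/\lambda\le w$, each number $m+b$ with $b\in\D$ is either prime or $v$-smooth. By the upper bound sieve \cite[Theorem 5.7]{HR}, all of them are prime for $O(h(\log h)^{-s})$ values of $m$. The number of $v$-smooth integers up to $2h$ is $O(h\exp(-\log h/(2\log v)))=O(h(\log h)^{-2s-1})$, by \cite[Theorem III.5.1]{Te}. So $O(h(\log h)^{-s})$ values of $m$ survive.

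By averaging, some choice of $n$ modulo the primes in $(w,v]$ multiplies the number of survivors by at most
\[
\prod_{w<p\le v}\Big(1-\frac sp\Big)\ll\frac{(\log\log h)^{2s}}{(\log h)^s}.
\]
Thus there is a class modulo $q_\lambda\le4^\lambda$ on which $|S_y|\le|S_\lambda|\ll\lambda$. Lemma \ref{large} gives $E(h)\ge e^{-C\lambda}$. By \eqref{VE},
\[
M_\D(\lambda)\ge\rho\,\big(h^{\lambda-1}e^{-C\lambda}\big)^{1/\lambda}\gg h(\log\lambda)^{-s},
\]
as required. Finally $x^\lambda\le\lambda^\lambda e^x$ for $x\ge0$, so a bounded exponential moment would give $M_\D(\lambda)\ll\lambda$. \qed

\section{Proof of Theorem \ref{T4}}

The upper bound rests on the following lemma, which involves no arithmetic.

\begin{lemma}\label{subcover}
For each $\Lambda>0$ there is $c=c(\Lambda)>0$ with the following property. Let $K\ge1$, $h\ge10$ and $R=\lceil2\log h\rceil$. Let $X_1,\dots,X_r$ be independent random subsets of a set $S$ with $|S|\le h$. Suppose that for all $m\in S$
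\[
\Prob(m\in X_i)\le\delta_i\le\frac1{2KR},\qquad\sum_i\delta_i\le\Lambda.
\]
Then, with probability at least $1-(R+1)e^{-cK}$, there is a set $T$ of at most $(4\Lambda+1)KR$ indices such that
\[
\Big|S\setminus\bigcup_{i\le r}X_i\Big|\ge c\,\Big|S\setminus\bigcup_{i\in T}X_i\Big|.
\]
\end{lemma}

\begin{proof}
We may assume that $S\ne\emptyset$. We expose some of the sets in rounds, starting from $Q_0=S$. Given $Q_j$, call $X_i$ \emph{heavy} if $|X_i\cap Q_j|>|Q_j|/K$. Expose all heavy sets not yet exposed, and let $Q_{j+1}$ be the part of $S$ outside all exposed sets. Stop if $Q_{j+1}=\emptyset$ or $|Q_{j+1}|>|Q_j|/2$. There are at most $R$ rounds. Let $T$ be the set of exposed indices at the end.

Fix the history of the process up to some round. This specifies the exposed sets, and it says of each other $X_i$ only that it was not heavy for certain specified sets $Q_j$. Hence the unexposed sets are still independent. By Markov's inequality, $X_i$ is heavy for a specified set with probability at most $K\delta_i$. So each unexposed set has been conditioned on an event of probability at least $1-RK\delta_i\ge1/2$, and this at most doubles the probability of any event concerning it.

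Given the history, the number of sets exposed in the next round is therefore a sum of independent indicators with mean at most $2K\Lambda$. It exceeds $(4\Lambda+1)K$ with probability at most
\[
\exp\big(2(e-1)K\Lambda-(4\Lambda+1)K\big)\le e^{-K}.
\]
So $|T|\le(4\Lambda+1)KR$ with probability at least $1-Re^{-K}$.

Now fix the whole history, and let $Q=S\setminus\bigcup_{i\in T}X_i$. If $Q$ is empty there is nothing to prove. Otherwise the stopping rule shows that $|X_i\cap Q|\le2|Q|/K$ for $i\notin T$. Also $\Prob(m\in X_i)\le2\delta_i\le1/2$ for these $i$. Hence $Z=|Q\setminus\bigcup_{i\notin T}X_i|$ has mean at least $2a|Q|$, where $a=\frac12e^{-4\Lambda}$. Apply Lemma \ref{conc} with $\tau=\sigma K/|Q|$, where $\sigma=a/(8\Lambda+2)$. It gives
\[
\Prob(Z\le a|Q|)\le\exp(-\sigma aK+4\Lambda\sigma^2K)\le e^{-\sigma aK/2}.
\]
The lemma follows with $c=\sigma a/2$.
\end{proof}

Put $\beta=\beta_s+1$. We first note that for large $k$
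\begin{equation}\label{Jpoly}
k\le J_\D(k)\le\lceil k^{2\beta}\rceil.
\end{equation}
The left inequality holds because, by the Chinese Remainder Theorem, each prime can remove one prescribed point. For the right one, take an interval of length $h=\lceil k^{2\beta}\rceil$. By Lemma \ref{lower}, the primes up to $k^2$ leave $\gg h(\log k)^{-s}$ points. At most $k$ larger primes remove at most $2sh/k$ of them.

\medskip\noindent\textit{The lower bound.}
Let $k=\lambda/\log\lambda$ and $J=J_\D(k)$. Take a modulus with at most $k$ prime factors that removes $J-1$ consecutive integers. A prime factor above $J$ removes at most $s$ of them. So it can be replaced by $s$ unused primes, chosen among the first $(s+1)k$ primes. We obtain a modulus $q$ with at most $sk$ prime factors and a gap of length at least $J$. By \eqref{Jpoly} these prime factors are at most $k^{O(1)}$, so $q\le e^{C\lambda}$. Moreover
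\[
\rho(q)\gg(\log k)^{-s}(1-s/k)^{sk}\gg(\log\lambda)^{-s}.
\]
Hence $M_\D(\lambda)\ge\rho(q)Jq^{-1/\lambda}\gg J(\log\lambda)^{-s}$.

\medskip\noindent\textit{The upper bound.}
Put $K=C_1\lambda\log\lambda$, $k=C_2\lambda\log^2\lambda$ and $J=J_\D(k)$. The constants $C_1$ and then $C_2$ will be large in terms of $s$. Let $q$ be arbitrary, and let $h$ be an integer with $J\le h\le\lambda^{2\beta}$. Set $R=\lceil2\log h\rceil$ and $z=2sKR$.

Condition on $n$ modulo $q_z$. Apply Lemma \ref{subcover} to the subsets of $S_z$ removed by the primes $p\mid q$ in $(z,y]$, with $\delta_p=s/p$. Since $z\ge\lambda$ and $y\le\lambda^{8\beta}$, we may take $\Lambda=s\log(8\beta)+1$, which depends only on $s$. So, outside an event of probability $O(Re^{-cK})$, there is $d\mid q$ such that
\[
\omega(d)\le z+(4\Lambda+1)KR\le k/2,\qquad|S_y|\ge c\,|(n,n+h]\cap\A(d)|.
\]
Any $J$ consecutive integers include more than $k/2$ elements of $\A(d)$. Otherwise one new prime for each of these elements would give a modulus with at most $k$ prime factors and a gap longer than $J$. Thus $|S_y|\gg hk/J\ge h\lambda/J$. By Lemma \ref{large} and \eqref{Ef},
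\[
E(h)\ll Re^{-cK}+e^{-c\rho\lambda h/J}.
\]
If $C_1$ is large, the first term is at most $\lambda^{-4\beta\lambda}$. For $x>\lambda^{2\beta}$ we use Lemma \ref{tail} instead. There $cx^{1/\beta}\ge2\lambda\log x$, and $J\ge\lambda$ by \eqref{Jpoly}. Altogether,
\[
E(x)\ll e^{-c\rho\lambda x/J}+x^{-2\lambda}\qquad(x\ge J).
\]
Using $E(x)\le1$ for $x<J$, we deduce from \eqref{VE} that
\[
\frac{V^\D_\lambda(q)}q\ll\lambda J^{\lambda-1}+\Gamma(\lambda+1)\Big(\frac J{c\rho\lambda}\Big)^{\lambda-1}+\lambda\ll\Big(\frac{CJ}\rho\Big)^{\lambda-1}.
\]
Hence $V^\D_\lambda(q)\ll\phi_\D(q)(CJ/\rho)^\lambda$ for every $q$, so that $M_\D(\lambda)\ll J$. This completes the proof. \qed

\end{document}
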